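\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Teo}[Lem]{Theorem}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathfrak m}

\title{The Alexander--Hirschowitz theorem for infinitely near points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

How many conditions do singularities in general position impose on
hypersurfaces of a given degree? For plane curves and large multiplicities,
the recent proof of Nagata's conjecture \cite{oai} gives an asymptotic answer.
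Exact answers are scarce. The main one valid in every dimension is the theorem
of J.~Alexander and A.~Hirschowitz on double points \cite{ale}, \cite{ah},
\cite{bo}. In that theorem the points are distinct, so it concerns nodes. To
impose tacnodes or cusps one must allow infinitely near points. J.~Ro\'e did
so for the plane in \cite{roe}. Here we do it in all dimensions, for all
degrees $d\ge 6$.

Recall that a zero--dimensional scheme $Z\subset\PP^n$ has \emph{maximal rank
in degree $d$} if the restriction $H^0(\OO_{\PP^n}(d))\to H^0(\OO_Z(d))$ is
injective or surjective. We consider unions $Z=Z_1\cup\dots\cup Z_\nu$, where
each $Z_i$ is given by consecutive infinitely near points on a smooth germ of
curve, taken with multiplicities $2,\dots,2,1,\dots,1$. Theorem \ref{main}
says that
\begin{quote}
\emph{for every $n\ge2$, a general scheme $Z\subset\PP^n$ of this kind has
maximal rank in every degree $d\ge 6$.}
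\end{quote}
There is no restriction on the number of components or on their lengths, and
the bound on $d$ does not depend on $n$. For instance, if $\Gamma$ is a general
curvilinear scheme of length $r$, supported at one point or at several, then
$$
h^0(\PP^n,\I_\Gamma^2(d))=\max\left\{0,\binom{n+d}{n}-(n+1)\,r\right\}
\qquad\text{for all } d\ge 6 .
$$
The closest earlier results are the following.
\begin{itemize}
\item The case of distinct double points is the Alexander--Hirschowitz
theorem, which we use in the proof. The asymptotic theorem of \cite{ah2} allows
higher multiplicities, but the points are again distinct and the degree must
be large with respect to $n$.
\item For $n=2$ the result is due to Ro\'e \cite{roe}, who also allows one
point of higher multiplicity; see \cite{roe2} for more in the plane. Schemes
with simple points only are treated by C.~Ciliberto and R.~Miranda in
\cite{cm}.
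\item Hyperplane sections singular along a general curvilinear scheme are the
subject of the \emph{infinitesimal Terracini lemma}. It asserts, under a
nondegeneracy hypothesis, that they are superabundant only for defective
varieties. It is due to Terracini in length 2. Ciliberto \cite{cil} proved it
in length 3 and conjectured it in general. Our theorem gives its conclusion in
every length for the Veronese varieties of degree at least 6.
\item In higher dimension, schemes with infinitely near points appear in the
study of secant varieties. H.~Abo and N.~Vannieuwenhoven \cite{av} completed
the case of unions of the schemes of length $2n+1$ attached to ordinary cusps;
see also \cite{bb}.
\end{itemize}

As in \cite{roe}, we begin by gathering all the points on a single germ of
curve. After that we make no further specialization, and the Horace method is
not used. If the conditions are dependent, then all polynomials of degree $d$
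and their gradients satisfy a linear differential equation along the general
curve. Section \ref{equations} shows that this equation must have much higher
order in the polynomial than in its gradient. The proof rests on the symmetry
of the Hessian and on the action of the affine vector fields. Section
\ref{separating} shows that an equation of the remaining kind forces the
hypersurfaces to be singular along a curve through all the infinitely near
points. The points can then be pulled apart along this curve, and the
Alexander--Hirschowitz theorem gives a contradiction.

As an application, theorem \ref{existence} extends to all dimensions Ro\'e's
criterion for the existence of curves with tacnodes and cusps. Our method does
not settle degrees 3 and 4, and in degree 5 we obtain the theorem only for
$n\ge 46$.

\section{Preliminaries}

We work over $\C$ and assume $n\ge2$. Let $\gamma(t)$ be a smooth germ of curve
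at a point $p=\gamma(0)$ of $\PP^n$, and let $\OO$ be the ring of holomorphic
germs at $p$, with maximal ideal $\M$. For $F\in\OO$ we write $\ord F$ for the
order in $t$ of $F\circ\gamma$, and $\ord dF$ for the least order of a partial
derivative of $F$. Given integers $m>r\ge0$, consider the ideal
$$
I_\gamma(m,r)=\{F\in\OO \mid \ord F\ge m,\ \ord dF\ge r\}
$$
and the scheme $Z_\gamma(m,r)$ it defines. In local coordinates
$(x,y)=(x,y_1,\dots,y_{n-1})$ in which $\gamma$ is the $x$--axis,
$$
I_\gamma(m,r)=(x^m)+x^r(y)+(y)^2 ,
$$
so the length of $Z_\gamma(m,r)$ is $m+(n-1)r$. We call it a scheme of
\emph{type} $(m,r)$. The schemes of a given type form an irreducible family.

The scheme $\Gamma=Z_\gamma(r,0)$ is curvilinear. If $r<m\le 2r$ then
$I_\gamma(m,r)=I_\Gamma^2+\M^m$ depends on $\Gamma$ only. Type $(2,1)$ is a
double point, type $(2r,r)$ is a \emph{tacnode scheme}, and type $(2r-1,r)$ is
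a \emph{cusp scheme}. Blowing up the first $l$ points of $\gamma$ gives the
monomial valuation with weights $(1,l,\dots,l)$. It follows that the first
$i+j$ points of $\gamma$, with multiplicities $(2^i,1^j)$, define the cluster
scheme $Z_\gamma(2i+j,i)$.

\begin{Lem}
\label{collide}
If a general scheme of type $(\sum m_i,\sum r_i)$ has maximal rank in degree
$d$, then so has a general union of schemes of types $(m_i,r_i)$.
\end{Lem}
\begin{proof}
Put $f=\prod(x-t_i)^{m_i}$ and $g=\prod(x-t_i)^{r_i}$. The ideals
$(f)+g\cdot(y)+(y)^2$ define a flat family. For distinct $t_i$ they give a
union of the prescribed types, and for $t_i=0$ they give
$Z_\gamma(\sum m_i,\sum r_i)$. The claim follows by semicontinuity.
\end{proof}

Fix affine coordinates $(x,y)$ on $\C^n\subset\PP^n$ and a degree $d\ge1$. Let
$V$ be the space of polynomials of degree at most $d$, and put
$$
N=\dim V=\binom{n+d}{n},\qquad W_\gamma(m,r)=V\cap I_\gamma(m,r).
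$$
We say that $Z_\gamma(m,r)$ is \emph{independent} if $V\to\OO/I_\gamma(m,r)$ is
onto. The next lemma is Terracini's classical argument.

\begin{Lem}
\label{terracini}
Let $\gamma$ be a germ for which $\dim W_\gamma(m,r)$ takes its minimal value.
Write $I=I_\gamma(m,r)$ and $W=W_\gamma(m,r)$, and let $\xi$ be a germ of
vector field at $p$, with flow $\Phi_\epsilon$. Then $\xi W\subset V+I$. If
$\xi W\subset I$, then the path
$\epsilon\mapsto W_{\Phi_\epsilon\gamma}(m,r)$ in the Grassmannian of $V$ has
zero derivative at $\epsilon=0$.
\end{Lem}
\begin{proof}
The spaces $W_{\Phi_\epsilon\gamma}(m,r)$ have constant dimension for small
$\epsilon$, so every $F\in W$ extends to a holomorphic family
$F_\epsilon\in V$ with $F_\epsilon\circ\Phi_\epsilon\in I$. Differentiating
gives $\dot F+\xi F\in I$, with $\dot F\in V$. If $\xi F\in I$ then
$\dot F\in W$.
\end{proof}

Unless otherwise stated, $\gamma$ will be a \emph{generic germ}. By this we mean
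$\gamma(t)=(x_0+t,g(t))$, where $g=(g_1,\dots,g_{n-1})$ is convergent, and
$x_0$ and the Taylor coefficients of the $g_i$ are algebraically independent
over $\Q$. We drop $\gamma$ from the notation, and we regard series in $t$ also
as functions of $x=x_0+t$. All the spaces $W(m,r)$ have minimal dimension, and
$\gamma'(0),\dots,\gamma^{(n)}(0)$ are linearly independent. No nonzero element
of $V$ vanishes on $\gamma$, because none vanishes on the particular curve
$y_i=x^{(d+1)^i}$.

Let $D=d/dt$, and let $\K$ be the field generated over $\Q$ by $x_0+t$, the
$g_i$ and all their derivatives. It is stable under $D$. By genericity, its
nonzero elements are units of $\C\{t\}$, so evaluation at $t=0$ is a field
embedding $\K\to\C$. In particular,
\begin{equation}
\label{rank}
\text{a matrix with entries in $\K$ has the same rank as its value at $t=0$.}
\end{equation}

A \emph{relation} is an expression
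$$
\LL(F)=a\,(F\circ\gamma)+b\,(\nabla_yF\circ\gamma)
$$
which vanishes identically for all $F\in V$, where $a\in\K[D]$ is a differential
operator, $b$ is a row of $n-1$ such operators, and $(a,b)\ne0$. We write
$\deg$ for the order of an operator, with $\deg 0=-\infty$. Apply \eqref{rank}
to the matrix of derivatives of $F\circ\gamma$ and $\nabla_yF\circ\gamma$, where
$F$ runs over the monomials of $V$. This shows that \emph{$Z(m,r)$ fails to be
independent if and only if there is a relation with $\deg a<m$ and
$\deg b<r$.}

\begin{Cor}
\label{vanish}
Let $\LL$ be a relation with $\deg a\le m-c$ and $\deg b\le r-c$. Then
$\LL(\xi G)=O(t^c)$ for all $G\in W(m,r)$ and all vector fields $\xi$.
\end{Cor}
\begin{proof}
For $j<c$ the linear form $F\mapsto D^j\LL(F)|_{t=0}$ vanishes on $V$ and on
$I(m,r)$. Hence it vanishes at $\xi G$, by lemma \ref{terracini}.
\end{proof}

\section{Differential equations along a general curve}
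\label{equations}

The aim of this section is corollary \ref{bulk}, a first independence
criterion. We start with three lemmas on differential operators.

\begin{Lem}
\label{frame}
Let $P$ be a nonzero row of $l$ elements of $\K[D]$. There are linearly
independent vectors $v_1,\dots,v_\rho\in\K^l$ and monic operators
$L_1,\dots,L_\rho\in\K[D]$, of orders $\deg P=o_1>\dots>o_\rho\ge0$, such that
$$
P(u)=\sum_{i=1}^\rho L_i(v_i\cdot u)\qquad\text{for all }u\in\C\{t\}^l .
$$
The vector $v_1$ is the leading coefficient of $P$.
\end{Lem}
\begin{proof}
Moving the coefficients to the right, write $P(u)=\sum_jD^j(c_j\cdot u)$. Let
$o_1>\dots>o_\rho$ be the indices $j$ for which $c_j$ is not in the span of the
$c_{j'}$ with $j'>j$, and put $v_i=c_{o_i}$. Every other $c_j$ is a combination
of the $v_i$ with $o_i>j$. Collecting terms gives the claim.
\end{proof}

\begin{Lem}
\label{indicial}
Let $L_i$ be at most $c$ monic operators with coefficients in $\C\{t\}$ and
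pairwise distinct orders $o_i$. Let $u_i\in\C\{t\}$, not all zero, satisfy
\begin{equation}
\label{hyp}
\sum_iL_i(fu_i)=O(t^c)\qquad\text{for all }f\in\C\{t\}.
\end{equation}
If $q=\min_i(\ord u_i-o_i)$ is attained by exactly $e$ indices, then
$q\ge c-e+1$.
\end{Lem}
\begin{proof}
Let $\alpha_i$ be the coefficient of $t^{q+o_i}$ in $u_i$, so that exactly $e$
of the $\alpha_i$ are nonzero. Put $q_+=\max(q,0)$. For $f=t^{q_++j-q}$ with
$j\ge0$, the coefficient of $t^{q_++j}$ in the left hand side of \eqref{hyp} is
$$
\frac1{(q_++j)!}\sum_i\alpha_i\,(q_++o_i)!\,\pi_j(o_i),
\qquad \pi_j(X)=\prod_{k=1}^j(X+q_++k).
$$
The $o_i$ are distinct and $\pi_j$ has degree $j$, so by Vandermonde these
numbers cannot vanish for all $j=0,\dots,e-1$. Therefore $q_++e-1\ge c$. Since
$c\ge e$ we get $q_+\ge1$, and so $q=q_+$.
\end{proof}

When the $u_i$ run over the columns of a symmetric matrix, the first columns
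satisfy a better bound.

\begin{Lem}
\label{symmetric}
Let $\varepsilon\in\{0,1\}$. Let $L_\varepsilon,\dots,L_\rho$ be at most $c$
monic operators, of orders $o_\varepsilon>\dots>o_\rho$. Let
$u_{ik}\in\C\{t\}$, for $\varepsilon\le i\le\rho$ and $1\le k\le\rho$, satisfy
$u_{ik}=u_{ki}$ when $i\ge1$. If every column $(u_{ik})_i$ satisfies
\eqref{hyp}, then
$$
q_k:=\min_i(\ord u_{ik}-o_i)\ge c-k+\varepsilon\qquad\text{for all }k .
$$
\end{Lem}
\begin{proof}
Suppose not, and let $k$ be the largest index with $q_k\le c-k+\varepsilon-1$.
By lemma \ref{indicial}, the minimum $q_k$ is attained by at least
$k-\varepsilon+2$ indices, hence by some $i>k$. Then
$$
q_i\le\ord u_{ki}-o_k=q_k+o_i-o_k\le q_k-(i-k)\le c-i+\varepsilon-1,
$$
which contradicts the choice of $k$.
\end{proof}

We apply this first to relations in which $a$ has much higher order than $b$.

\begin{Lem}
\label{largegap}
Let $\LL$ be a relation with $\deg a=J$, and let $r\ge0$ satisfy
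$\deg b+n\le r\le J$. Then $W(J+n,r)=0$.
\end{Lem}
\begin{proof}
We may assume that $L_0:=a$ is monic. Decompose $b$ as in lemma \ref{frame},
with $\rho\le n-1$ (and $\rho=0$ if $b=0$). Let $c\ge n$ and
$G\in W(J+c,r+c-n)$, and put $H=\partial G/\partial y_k$. Corollary
\ref{vanish}, applied to $\xi=f(x)\,\partial/\partial y_k$, gives
$$
L_0(fH)+\sum_{i=1}^\rho L_i(f\,v_i\cdot\nabla_yH)=O(t^c)
$$
along $\gamma$, for all $f$. By lemma \ref{indicial},
$\ord H\ge J+c-n+1\ge r+c-n+1$. This holds for all $k$, so
$a(G)=-b(\nabla_yG)=O(t^{c+1})$. As $\ord G\ge J$, it follows that
$\ord G\ge J+c+1$. Thus $G\in W(J+c+1,r+c+1-n)$. By induction on $c$, every
element of $W(J+n,r)$ vanishes on $\gamma$, and therefore is zero.
\end{proof}

For the other relations it is better to use the whole gradient. Since $1\in V$,
the operator $a$ of a relation has no term of order zero. Since
$D(F\circ\gamma)=\gamma'\cdot\nabla F$, we can write
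$$
\LL(F)=P(\nabla F\circ\gamma)
$$
with $P$ a row of $n$ operators. Conversely, every nonzero row $P$ which
annihilates the gradients of all elements of $V$ arises in this way. We have
$\deg P\le R$ if and only if $\deg a\le R+1$ and $\deg b\le R$. In that case,
writing $a=\sum a_jD^j$ and $b=\sum b_jD^j$, the coefficient of $D^R$ in $P$ is
\begin{equation}
\label{symbol}
a_{R+1}\,\gamma'+(0,b_R).
\end{equation}
Let $B_R\subset\K^n$ be the subspace formed by $0$ and the vectors
\eqref{symbol}, for all relations with $\deg P\le R$. Composing with $D$ shows
that $B_R\subset B_{R+1}$.

Put $V_R=W(R+1,R)$. For $G\in V_R$ define $h_G\in\C^n$ by
$$
\nabla G\circ\gamma=t^Rh_G+O(t^{R+1}).
$$
The map $G\mapsto h_G$ has kernel $V_{R+1}$. A vector $\beta\in\C^n$ is
orthogonal to its image exactly when the form
$F\mapsto\beta\cdot D^R(\nabla F\circ\gamma)(0)$ on $V$ is a combination of
lower derivatives of the gradient at $0$. By \eqref{rank}, this means that
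$\beta$ is in the span of the values at $0$ of $B_R$. Hence
\begin{equation}
\label{layer}
\dim V_R/V_{R+1}=n-\dim B_R ,
\end{equation}
and for $v\in\K^n$,
\begin{equation}
\label{member}
v\in B_R\iff v(0)\cdot h_G=0\ \text{ for all }G\in V_R .
\end{equation}

\begin{Lem}
\label{smallgap}
Let $\LL$ be a relation with $\deg b=o\ge0$ and $o+2\le\deg a\le o+n$. If $v$ is
the leading coefficient of $b$, then $(0,v)\in B_{o+n}$.
\end{Lem}
\begin{proof}
Again we may assume that $L_0:=a$ is monic, of order $J$. Decompose $b$ as in
lemma \ref{frame}, so that $v=v_1$. Let $G\in V_{o+n}$. Then $\ord G>J$ and
$a(G)=-b(\nabla_yG)=O(t^n)$, so $G\in W(J+n,o+n)$. Let $A$ be the Hessian of $G$
in the variables $y$, and define along $\gamma$
$$
u_{0k}=v_k\cdot\nabla_yG,\qquad u_{ik}=v_i\cdot Av_k\quad(i\ge1).
$$
Corollary \ref{vanish}, applied to the fields $f(x)\,v_k(x)\cdot\nabla_y$, shows
that every column satisfies \eqref{hyp} with $c=n$. By lemma \ref{symmetric}
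with $\varepsilon=0$,
$$
\ord u_{01}\ge J+n-1\ge o+n+1 .
$$
Thus $(0,v(0))\cdot h_G=0$, and we conclude by \eqref{member}.
\end{proof}

The next lemma is the only place in this section where we use that $V$ is
stable under the affine vector fields.

\begin{Lem}
\label{osculating}
If $B_o=B_{o+n}$ has dimension $\kappa$, with $0<\kappa<n$, then $B_o$ is
spanned by $\gamma',\dots,\gamma^{(\kappa)}$.
\end{Lem}
\begin{proof}
Let $\beta\in B_o$ be nonzero. Choose a relation whose row $P$ has order $o$ and
leading coefficient $\beta$, and decompose $P$ as in lemma \ref{frame}, with
$\rho\le n$. If some $v_k$ is not in $B_o$, let $v$ be the first such $v_k$;
then $k\le\kappa+1$. Otherwise $\rho\le\kappa$, and we let $v$ be any vector of
$\K^n$ outside $B_o$. Put $R=o+n$. Since $v\notin B_R$, there is $G\in V_R$ such
that $h=h_G$ satisfies $h\cdot v(0)\ne0$. Let $M$ be the Hessian matrix of $G$
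along $\gamma$.

For a constant vector $e$ and a function $f$, we have along $\gamma$
\begin{equation}
\label{leibniz}
\nabla(f\,\partial_eG)=f\,Me+(\partial_eG)\,\nabla f,
\qquad \partial_eG=(h\cdot e)\,t^R+O(t^{R+1}).
\end{equation}
The row $P$ sends the last summand to $O(t^n)$. By corollary \ref{vanish} and
linearity, $P(Mw)=O(t^n)$ for all $w\in\C\{t\}^n$. Let $\lambda(w)$ be the
coefficient of $t^n$ in $P(Mw)$, and put
$$
q(w)=\min_i\bigl(\ord(v_i\cdot Mw)-o_i\bigr).
$$
Lemma \ref{indicial} gives $q(w)\ge n-\rho+1\ge1$ for all $w$. Moreover
$q(v)\ge n-\kappa$. Indeed, if $v=v_k$ this follows from lemma \ref{symmetric}
with $\varepsilon=1$, and otherwise it follows from $\rho\le\kappa$. As
$P(fMw)$ has order at least $q(w)+\ord f$, we obtain
\begin{equation}
\label{lambda}
\lambda=0\quad\text{on}\quad t^{n}\,\C\{t\}^n
\quad\text{and on}\quad t^{\kappa+1}\,\C\{t\}\,v .
\end{equation}

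Let now $\ell$ be a polynomial of degree at most one. Then
$\ell\,\partial_eG\in V$, so $P$ annihilates its gradient, and \eqref{leibniz}
gives
\begin{equation}
\label{affine}
\lambda(\ell e)=-\frac{R!}{n!}\,(h\cdot e)\,\bigl(\beta(0)\cdot\nabla\ell\bigr).
\end{equation}
Suppose that $\ord\ell\ge\kappa+1$, and take $w=\ell\,v/(h\cdot v)$. Restriction
to $\gamma$ identifies the polynomials of degree at most one with
$\C\{t\}/(t^{n+1})$. So there are such polynomials $\ell_j$ with
$w\equiv\sum\ell_je_j$ modulo $t^{n+1}$, where $(e_j)$ is the standard basis.
From $h\cdot w=\ell$ we get $\sum(h\cdot e_j)\,\ell_j=\ell$. Now \eqref{lambda}
and \eqref{affine} yield
$$
0=\lambda(w)=\sum_j\lambda(\ell_je_j)=-\frac{R!}{n!}\,\beta(0)\cdot\nabla\ell .
$$
Thus every linear form vanishing on $\gamma'(0),\dots,\gamma^{(\kappa)}(0)$
vanishes on $\beta(0)$. By \eqref{rank}, $\beta$ is in the span of
$\gamma',\dots,\gamma^{(\kappa)}$. This span contains $B_o$ and has the same
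dimension, so they are equal.
\end{proof}

We can now show that the sequence of spaces $V_R$ dies out soon after the first
relation appears, with a bound which does not depend on $d$.

\begin{Pro}
\label{soon}
If $B_o\ne0$, then $\dim V_o\le\frac12n^2(n-1)+n$.
\end{Pro}
\begin{proof}
We first claim that if $B_o=B_{o+n}$ is neither $0$ nor $\K^n$, then
$V_{o+2n-2}=0$. By lemma \ref{osculating}, $\gamma'\in B_o$. So by
\eqref{symbol} there are relations with
\begin{equation}
\label{shape}
\deg b<o,\qquad o+1\le\deg a\le o+n-1 .
\end{equation}
Among them choose $\LL$ with $J=\deg a$ maximal, and put $o'=\deg b$.

Suppose that $o'>J-n$. Then $2\le J-o'\le n-1$. By lemma \ref{smallgap}, the
leading coefficient $v$ of $b$ satisfies
$$(0,v)\in B_{o'+n}\subset B_{o+n}=B_o .$$
Hence there is a relation $\tilde\LL$ with $\deg\tilde a\le o$, in which
$\tilde b$ has order $o$ and leading coefficient $v$. Consider the relation
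$D^{o-o'}\LL-\tilde\LL$. Its second component has order less than $o$. Its first
component has order $J+o-o'$, which is greater than $J$ and at most $o+n-1$. So
it satisfies \eqref{shape}, against the maximality of $J$.

Therefore $\deg b+n\le J$, and $W(J+n,J)=0$ by lemma \ref{largegap}. This space
contains $V_{o+2n-2}$, so the claim is proved.

Now put $e=n-\dim B_o\le n-1$. We show by induction on $e$ that
$$
\dim V_o\le\tfrac12\,n\,e(e+1)+n ,
$$
which implies the proposition. If $e=0$, then \eqref{layer} gives
$V_o=\bigcap_RV_R=0$. Let $e>0$. If $B_{o+n}\ne B_o$, then \eqref{layer} and the
induction hypothesis give
$$
\dim V_o\le ne+\dim V_{o+n}\le ne+\tfrac12\,n\,(e-1)e+n .
$$
If $B_{o+n}=B_o$, then the claim gives $\dim V_o\le 2ne$. This is enough,
because $2e\le\frac12e(e+1)+1$ for every integer $e$.
\end{proof}

\begin{Cor}
\label{bulk}
Let $m>r\ge1$. The scheme $Z(m,r)$ is independent if
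$$
N>m+(n-1)r+n(n-1)\qquad\text{and}\qquad N>nr+\tfrac12n^2(n+1)-2n+1 .
$$
\end{Cor}
\begin{proof}
Otherwise there is a relation with $J=\deg a<m$ and $\deg b<r$. If
$J\ge r+n-1$, then $W(J+n,r+n-1)=0$ by lemma \ref{largegap}, so
$$
N\le J+n+(n-1)(r+n-1)\le m+(n-1)r+n(n-1).
$$
If $J\le r+n-2$, then $\deg P\le o:=r+n-3$, so $B_o\ne0$. By proposition
\ref{soon},
$$
N\le1+no+\dim V_o\le nr+\tfrac12n^2(n+1)-2n+1 .
$$
Both cases contradict the hypotheses.
\end{proof}

\section{Separating infinitely near points}
\label{separating}

We turn to relations with $\deg a=m-1$ and $\deg b<r$, where $m>3r/2$. For
distinct double points, superabundance produces a contact locus of positive
dimension through the points; this goes back to Terracini (see \cite{cc}). We
look for a similar locus, and the difficulty is to show that it goes through
\emph{all} the infinitely near points.

Take $x-x_0$ and $y-g(x-x_0)$ as local coordinates, and call them $x,y$ again.
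The value at $t=0$ of a relation as above is a linear form
\begin{equation}
\label{residue}
\varphi(F)=\Res_{x=0}\left(\frac{\alpha(x)\,F(x,0)}{x^m}
 +\frac{\beta(x)\cdot\nabla_yF(x,0)}{x^r}\right)dx,
\qquad\alpha(0)\ne0,
\end{equation}
which vanishes on $V$. Here $\alpha$ is a polynomial and $\beta$ is a vector of
polynomials. In the next lemma the germ need not be generic.

\begin{Lem}
\label{field}
Let $\gamma$ be a germ for which $W=W_\gamma(m,r)$ has minimal dimension, and
suppose that a form \eqref{residue} vanishes on $V$. Put $s=m-r$.
\begin{enumerate}
\item If $s>r$, then $\nabla_yF(x,0)=O(x^s)$ for all $F\in W$.
\item If $s\le r$, then $\eta W\subset I_\gamma(m,r)$, where
$\eta=\alpha(0)\,\partial_x+r\,x^{s-1}\beta(x)\cdot\nabla_y$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $F\in W$. Write $\nabla_yF(x,0)=x^ru(x)$, and let $A(x)$ be the Hessian of
$F$ in the variables $y$ at $(x,0)$. By lemma \ref{terracini},
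$\varphi(\xi F)=0$ for all vector fields $\xi$. Taking
$\xi=f(x)\,\partial/\partial y_k$ for all $f$ and $k$, we see that
\begin{equation}
\label{regular}
x^{-s}\alpha\,u+x^{-r}A\beta\quad\text{is holomorphic at }x=0 .
\end{equation}
If $s>r$ this gives $u=O(x^{s-r})$, which is the first claim.

If $s\le r$, multiplying \eqref{regular} by $x^{r+s-1}$ gives
$$
\nabla_y(\eta F)(x,0)\equiv r\bigl(\alpha(0)\,x^{r-1}u+x^{s-1}A\beta\bigr)
\equiv0\pmod{x^r}.
$$
Also $(\eta F)(x,0)=c\,x^{m-1}+O(x^m)$ for some constant $c$. Then
$0=\varphi(\eta F)=\alpha(0)\,c$, so $\eta F\in I_\gamma(m,r)$.
\end{proof}

\begin{Pro}
\label{separate}
Suppose that there is a relation with $\deg a=m-1$ and $\deg b<r$, where $m\ge4$
and $m>3r/2$, and that $W(m,r)\ne0$. Then a general union of
$\max(r,\lceil m/2\rceil)$ distinct double points does not have maximal rank in
degree $d$.
\end{Pro}
\begin{proof}
If $m>2r$, the first part of lemma \ref{field} shows that
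$W(m,r)=W(m,\lceil m/2\rceil)$. We then replace $r$ by $\lceil m/2\rceil$, which
preserves the hypotheses. So we may assume
$$
r\ge2,\qquad m=r+s,\qquad r/2<s\le r .
$$
The ideal $I_\gamma(m,r)$ now depends only on $\Gamma=Z_\gamma(r,0)$. Write
$W_\Gamma=W_\gamma(m,r)$, and let $p(\Gamma)$ be the support of $\Gamma$. The
schemes $\Gamma$ form a smooth variety, with local coordinates
$x_0,g(0),\dots,g^{(r-1)}(0)$. The coefficients of the relation are rational
functions of the jets of $\gamma$. Therefore lemma \ref{field} applies to all
$\Gamma$ in a dense Zariski open set.

By the constant rank theorem, this set contains a polydisc $U=U_1\times U_2$
with the following properties. The fibres of $\Gamma\mapsto W_\Gamma$ in $U$ are
the sets $\{\tau\}\times U_2$, and their tangent spaces are the kernels of the
differential. The map $p$ sends each fibre onto a submanifold
$S_\tau\subset\C^n$, which depends holomorphically on $\tau$. The length
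$\sigma$ of $\Gamma\cap S_\tau$ is upper semicontinuous, so after shrinking $U$
we may assume that it is constant. We have $1\le\sigma\le r$, and we shall prove
that $\sigma=r$.

Fix a fibre, and let $W$ and $S$ be the corresponding space and manifold. Every
$F\in W$ is singular at all points of $S$, so $W\subset I_S^2$. For $\Gamma$ in
the fibre and a vector field $\xi$ at $p(\Gamma)$,
\begin{equation}
\label{tangent}
\xi W\subset I_\gamma(m,r)\quad\Longrightarrow\quad
\ord(\xi f)\ge\sigma\ \text{ for all }f\in I_S .
\end{equation}
Indeed, by lemma \ref{terracini} the path $\Phi_\epsilon(\Gamma)$ is tangent to
the fibre. On the fibre, the first $\sigma$ Taylor coefficients of $f$ along the
scheme vanish identically. So those of $f\circ\Phi_\epsilon\circ\gamma$ are
$O(\epsilon^2)$, which gives \eqref{tangent}.

Suppose that $\sigma<s$. Then there is $f\in I_S$ with $\ord f=\sigma$. The field
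$\eta$ of lemma \ref{field} has $\ord(\eta f)=\sigma-1$, against
\eqref{tangent}. Hence $\sigma\ge s$, and in particular $2\sigma-1\ge r$.

Suppose next that $\sigma<r$. Take local coordinates $(u,z)$ with $S=\{z=0\}$.
For $u\in S$, let $E_u$ be the intersection of the kernels of the Hessians
$\partial_z^2F(u,0)$, for $F\in W$. Each $u$ is the support of some $\Gamma$ in
the fibre, and for it $z\circ\gamma=t^\sigma\omega_0+\cdots$ with
$\omega_0\ne0$. For $F\in W$,
$$
\nabla_zF\circ\gamma=t^\sigma\,\partial_z^2F(u,0)\,\omega_0+O(t^{\sigma+1}).
$$
This has order at least $r>\sigma$, so $\omega_0\in E_u$. Thus $E_u\ne0$ for all
$u$.

Choose $\Gamma$ in the fibre whose support is a point where $\dim E_u$ is
minimal. Near that point there is a nowhere zero holomorphic section
$\omega(u)\in E_u$, and $\omega\cdot\nabla_zF\in I_S^2$ for all $F\in W$. Let $x$
be a function which restricts to a local parameter on $\gamma$, and put
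$$
\xi=x^{\sigma-1}\,\omega\cdot\nabla_z .
$$
Along $\gamma$, an element of $I_S^2$ has order at least $2\sigma$ and its
differential has order at least $\sigma$. So for $F\in W$,
$$
\ord(\xi F)\ge3\sigma-1\ge r+s=m,\qquad\ord d(\xi F)\ge2\sigma-1\ge r .
$$
Thus $\xi W\subset I_\gamma(m,r)$. But $\xi z=x^{\sigma-1}\omega$ has order
$\sigma-1$, against \eqref{tangent}. We conclude that $\sigma=r$, that is,
$\Gamma\subset S_\tau$ for all $\Gamma\in U$.

It remains to move the points apart. We return to affine coordinates and work
near a fixed point of $U$. Since $r\ge2$, the manifold $S_\tau$ is tangent to
$\Gamma$. So we can split the variables $y$ into two groups $y_{I},y_{II}$ in
such a way that $S_\tau$ is a graph $y_{II}=\psi_\tau(x,y_I)$. Keeping $x_0$
fixed, identify $\Gamma$ with the vector $Q=(Q_I,Q_{II})$ of polynomials of
degree less than $r$ on whose graph it lies. Put
$$
g_Q(x)=\bigl(Q_I(x),\ \psi_{\tau(Q)}(x,Q_I(x))\bigr).
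$$
The graph of $g_Q$ lies in $S_{\tau(Q)}$, and $g_Q\equiv Q$ modulo $(x-x_0)^r$
because $\Gamma\subset S_{\tau(Q)}$.

For $x_1,\dots,x_r$ near $x_0$, let $\tilde Q$ be the remainder of $g_Q$ modulo
$\prod(x-x_i)$. It is holomorphic in $(Q,x_1,\dots,x_r)$, and it equals $Q$ when
all $x_i=x_0$. Therefore
$$(Q,x_1,\dots,x_r)\longmapsto(\tilde Q,x_1,\dots,x_r)$$
is a local isomorphism. For distinct $x_i$, giving $\tilde Q$ is the same as
giving the values $g_Q(x_i)$. Hence the configurations of points
$(x_i,g_Q(x_i))$, $i=1,\dots,r$, fill a nonempty open subset of $(\C^n)^r$.

All elements of $W_\Gamma$ are singular at these $r$ points. So the polynomials
of $V$ singular at $r$ general points form a space of dimension at least
$\dim W(m,r)$. This number is positive. It also exceeds $N-(n+1)r$, because
$Z(m,r)$ is not independent and has length at most $(n+1)r$.
\end{proof}

\section{Degree of singular hypersurfaces}

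We use the Alexander--Hirschowitz theorem in the following form: \emph{for
$d\ge5$, any number of general distinct double points of $\PP^n$ have maximal
rank in degree $d$} (\cite{ale}, \cite{ah}; see also \cite{bo}).

\begin{Teo}
\label{main}
Let $n\ge2$ and $d\ge6$, or let $n\ge46$ and $d=5$. Let $Z\subset\PP^n$ be a
general union of cluster schemes with multiplicities $(2^{i_k},1^{j_k})$, for
$k=1,\dots,\nu$, each lying on a smooth germ of curve. Then $Z$ has maximal rank
in degree $d$.

More generally, put $r_0=\lceil N/(n+1)\rceil$. A general union of schemes of
types $(m_k,r_k)$ has maximal rank in degree $d$ whenever $\sum r_k\le r_0$ or
$\sum m_k\ge2r_0$.
\end{Teo}
\begin{proof}
The cluster schemes have $m_k\ge2r_k$, so the second statement implies the first.
By lemma \ref{collide} it is enough to consider a single scheme $Z(m,r)$ on the
generic germ. If $r>r_0$ and $m\ge2r_0$, it contains $Z(2r_0,r_0)$, whose length
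is at least $N$. Maximal rank for the latter then gives $W(m,r)=0$. So we may
assume $r\le r_0$.

We first check that
\begin{equation}
\label{numbers}
r_0\ge\tfrac12n^2(n+1),\qquad r_0>2n^2 .
\end{equation}
For $d=6$, the first inequality follows from
$$
720\left(\frac N{n+1}-\frac{n^2(n+1)}2\right)
=n^3(n^2+20n-205)+220n^2+1044n+720
$$
when $n\ge8$, and from the following table when $n\le7$:
$$
\begin{array}{c|cccccc}
n&2&3&4&5&6&7\\ \hline
r_0&10&21&42&77&132&215\\
n^2(n+1)/2&6&18&40&75&126&196
\end{array}
$$
The second inequality follows from the first for $n\ge4$, and from the table for
$n=2,3$. As $r_0$ increases with $d$, \eqref{numbers} holds for all $d\ge6$. For
$d=5$ it is enough that $(n+2)(n+3)(n+4)(n+5)\ge60\,n^2(n+1)$, and this is true
for $n\ge46$.

Put $m_0=r_0+\lfloor r_0/2\rfloor$. From $N\ge(n+1)r_0-n$ and \eqref{numbers} we
get
\begin{align*}
N-m_0-(n-1)r_0&\ge r_0/2-n>n(n-1),\\
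N-nr_0&\ge r_0-n>\tfrac12n^2(n+1)-2n+1 .
\end{align*}
By corollary \ref{bulk}, $Z(m_0,r_0)$ is independent.

Assume now that $Z(m,r)$ does not have maximal rank. Then $W(m,r)\ne0$, and there
is a relation with $\deg a<m$ and $\deg b<r\le r_0$. Since $Z(m_0,r_0)$ is
independent, the integer $m'=\deg a+1$ is greater than $m_0$. Thus $m'\ge4$,
$m'>3r/2$, and $W(m',r)\supset W(m,r)\ne0$. By proposition \ref{separate}, some
general union of distinct double points fails to have maximal rank in degree
$d$. This contradicts the Alexander--Hirschowitz theorem.
\end{proof}

\begin{Cor}
Let $Z\subset\PP^n$ be a general union of cluster schemes as in theorem
\ref{main}. If its length is at least $\binom{n+6}{6}$, then $Z$ has maximal
rank in all degrees.
\end{Cor}
\begin{proof}
Degrees $d\ge6$ are covered by the theorem. In particular no sextic contains $Z$,
so no hypersurface of lower degree does.
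\end{proof}

Thus in each dimension the whole Hilbert function is determined, except for
finitely many types of schemes.

We now pass from schemes to singularities, following the plan of \cite{roe}. An
$A_k$ singularity has equation $x^{k+1}+y_1^2+\dots+y_{n-1}^2=0$ in suitable
analytic coordinates. It is a node or tacnode for $k$ odd, and a cusp for $k$
even.

\begin{Teo}
\label{existence}
Let $n\ge2$ and $d\ge7$, and let $k_1,\dots,k_\nu$ be positive integers with
$$
(n+1)\sum_{i=1}^\nu\left\lceil\frac{k_i+1}2\right\rceil\le\binom{n+d-1}{n}.
$$
Let $Z$ be a general union of schemes of types
$(k_i+1,\lceil(k_i+1)/2\rceil)$, supported at points $p_i$. Then a general
hypersurface of degree $d$ containing $Z$ has a singularity of type $A_{k_i}$ at
each $p_i$, and no other singular point. It is irreducible if $n\ge3$.
\end{Teo}
\begin{proof}
Theorem \ref{main} in degree $d-1$ gives $H^1(\I_Z(d-1))=0$. So $\I_Z$ is
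$d$--regular, and $\I_Z(d)$ is generated by global sections. By Bertini's
theorem, a general section $F$ defines a hypersurface which is smooth away from
the $p_i$.

At $p_i$, straighten the germ of curve, and give $x$ weight $1/(k_i+1)$ and each
$y_j$ weight $1/2$. The ideal of $Z$ consists of the germs of weighted order at
least 1. Since it is generated by the global sections, the part of weight 1 of
$F$ is a general weighted homogeneous polynomial. After completing squares, this
part becomes $x^{k_i+1}+\sum y_j^2$. Hence $F$ is semi-quasihomogeneous of type
$A_{k_i}$. Finally, for $n\ge3$ a hypersurface with isolated singularities is
irreducible.
\end{proof}

For $n=2$ the inequality of theorem \ref{existence} is the one in \cite{roe}. For
nodes and tacnodes prescribed in general position, the degree it gives is within
one of the best possible. Indeed, if the inequality fails for some $d\ge7$, then
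by theorem \ref{main} no hypersurface of degree $d-1$ contains $Z$. If the
singular points are allowed to be in special position, more of them can be
obtained. For fixed $n$ and fixed types, E.~Shustin and E.~Westenberger \cite{sw}
do this by patchworking.

Some bound on the degree is needed in theorem \ref{main}. By the specialization
in lemma \ref{collide}, the exceptions to the Alexander--Hirschowitz theorem in
degrees 2, 3 and 4 persist for infinitely near points. We do not know whether new
exceptions occur for $n\ge3$ and $3\le d\le5$. Proposition \ref{separate} holds
in every degree, so the obstacle is the term of order $n^3$ in corollary
\ref{bulk}.

\end{document}
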